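# A short proof of the Chodosh–Li–Stryker rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodosh, Li and Stryker proved that a complete two-sided stable minimal hypersurface is totally geodesic if the ambient 4-manifold has nonnegative 2-intermediate Ricci curvature, uniformly positive scalar curvature and weakly bounded geometry. We give a short proof based on a single second variation computation. We put a capacitary potential into the weight of a μ-bubble, and Gauss–Bonnet on that one surface bounds the capacity. Bounded geometry is not needed.

## 1. Introduction

A two-sided minimal immersion $M^3\to X^4$, with unit normal $\nu$ and second fundamental form $A$, is *stable* if

$$
\int_M V\varphi^2\le\int_M|\nabla\varphi|^2,\qquad V=|A|^2+\operatorname{Ric}_X(\nu,\nu), \tag{1}
$$

for all compactly supported smooth (equivalently, Lipschitz) functions $\varphi$. We say that $X$ has $\operatorname{Ric}_2\ge0$ if

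$$\sec_X(e_1,e_2)+\sec_X(e_1,e_3)\ge0$$

for all orthonormal $e_1,e_2,e_3$. This condition follows from $\sec_X\ge0$ and implies $\operatorname{Ric}_X\ge0$.

**Theorem 1.** *Let $X^4$ be a Riemannian manifold with $\operatorname{Ric}_2\ge0$ and scalar curvature $R_X\ge R_0>0$. Then every complete two-sided stable minimal immersion $M^3\to X^4$ is totally geodesic and has $\operatorname{Ric}_X(\nu,\nu)\equiv0$.*

### Previous proofs

Chodosh, Li and Stryker [CLS, Theorems 1.3 and 1.10] proved this for complete $X$ with weakly bounded geometry. They obtain curvature estimates by blow-up from the stable Bernstein theorem in $\mathbb R^4$ [CL2]. They combine these with a Bochner argument on nonparabolic ends, diameter bounds for μ-bubbles, and volume comparison.

The simplest previous proof known to us is that of Hong and Wang [HW], who also removed the bounded geometry assumption. They state the result for $\sec_X\ge0$, but the curvature inequalities they use also hold when $\operatorname{Ric}_2\ge0$. Their proof has three parts.

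1. A topological reduction uses the spectral splitting theorem of Antonelli–Pozzetta–Xu [APX] and a theorem of Catino–Mari–Mastrolia–Roncoroni [CMMR].
2. A second variation estimate is proved for μ-bubbles weighted by a positive Jacobi field.
3. A level set argument is applied to harmonic functions vanishing on these bubbles. It needs connectedness of all regular levels, a Bochner–Gauss inequality regularized at critical points, a weighted integral identity with boundary terms, and a passage to the limit.

Munteanu and Wang [MW, Theorem 4.1] also combine μ-bubbles with level sets. They prove that a complete noncompact 3-manifold with scalar curvature at least $1$, finitely many ends and finite first Betti number is parabolic.

### What is new

Our contribution is a proof that keeps only a computation of the kind in part 2 above and eliminates parts 1 and 3. It uses no splitting theorem, Bochner formula, level set analysis, curvature estimate, diameter bound or volume comparison.

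The idea is to choose the harmonic function $\varphi$ *before* the bubble, and to weight area by $u\sqrt\varphi$, where $u$ is the Jacobi field. The second variation then contains the term $\frac14|\nabla\log\varphi|^2$. Gauss–Bonnet bounds the flux of $\varphi$ through the bubble by $4\pi$, and this flux equals the Dirichlet energy of $\varphi$. The same computation, with a superharmonic function in place of $\sqrt\varphi$, reduces the problem to the case of one end.

The μ-bubble method is due to Gromov [Gro], and the use of Gauss–Bonnet in the second variation goes back to Schoen and Yau [SY]. The two test functions in Lemma 3 are known; see [AX, HW]. Step 1 in Section 4 is the elementary, strictly positive case of the bubble argument of [APX]. Using nonparabolicity to gain strict positivity is in the spirit of [CMMR]. These arguments are given in full below.

## 2. Standard facts and reduction to parabolicity

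Throughout, $M$ is a complete connected Riemannian 3-manifold without boundary. Its Ricci and scalar curvatures are $\operatorname{Ric}$ and $R$. For compact $K\subset M$, put

$$
\operatorname{cap}(K)=\inf\Big\{\int_M|\nabla\varphi|^2:\ \varphi \text{ Lipschitz with compact support},\ \varphi=1\text{ on }K\Big\}.
$$

We call $M$ *parabolic* if every compact set has zero capacity.

We use three standard facts. The first and third are also used in both [CLS] and [HW].

**(F1) Positive solutions** [FS, Theorem 1]. If $M$ is noncompact and $V$ is smooth, then $\int V\varphi^2\le\int|\nabla\varphi|^2$ holds for all $\varphi\in C_c^\infty(M)$ if and only if $\Delta u+Vu=0$ has a smooth positive solution.

**(F2) Green's function** [Gri, Theorem 5.1]. If $M$ is not parabolic, it has a positive Green's function. Hence, for every nonzero $\zeta\in C_c^\infty(M)$ with $\zeta\ge0$, the equation $-\Delta v=\zeta$ has a smooth positive solution.

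**(F3) Existence of μ-bubbles** [CL1, Proposition 12]; see also [Z, Proposition 2.1]. Let $\rho:M\to\mathbb R$ be smooth and proper, and let $a<b$ be regular values in its image. Let $f$ be smooth on the compact band $N=\{a\le\rho\le b\}$. Let $h$ be smooth in the interior of $N$, with $h\to+\infty$ as $\rho\to a$ and $h\to-\infty$ as $\rho\to b$. Then there is an open set $\Omega$ with smooth compact boundary, satisfying

$$\{\rho\le a\}\subset\Omega\subset\overline\Omega\subset\{\rho<b\},$$

which is a stable critical point of

$$
\mathcal A(\Omega)=\int_{\partial\Omega}e^f-\int_N(\mathbf 1_\Omega-\mathbf 1_{\{\rho<c\}})\,he^f .
$$

Here $c\in(a,b)$ is a fixed regular value.

If $N$ is disconnected, one applies the cited result to each component that meets both boundary levels. Each other component is placed inside $\Omega$ if it meets $\{\rho=a\}$, and outside otherwise. Note that $\partial\Omega\ne\emptyset$, because $M$ is connected.

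We will prove the following intrinsic statement.

**Theorem 2.** *Suppose that $M$ is simply connected and carries a smooth function $u>0$ such that $V=-\Delta u/u$ satisfies*

$$
\operatorname{Ric}\ge -V,\qquad R+2V\ge3. \tag{2}
$$

*Then $M$ is parabolic.*

*Proof of Theorem 1 from Theorem 2.* We may assume that $M$ is connected and, after scaling, that $R_X\ge3$. Both terms of $V=|A|^2+\operatorname{Ric}_X(\nu,\nu)$ are nonnegative, so it suffices to show $V\equiv0$.

If $M$ is compact, take $\varphi=1$ in (1). Otherwise (F1) gives $u>0$ with $\Delta u+Vu=0$. This solution lifts to the universal cover, which is therefore stable by (F1). So we may assume that $M$ is simply connected.

For any orthonormal tangent frame $e_1,e_2,e_3$, the Gauss equation and minimality give

$$
\operatorname{Ric}(e_1,e_1)=\sec_X(e_1,e_2)+\sec_X(e_1,e_3)-|Ae_1|^2\ge-|A|^2\ge-V
$$

and

$$
R+2V=R_X+|A|^2\ge3 .
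$$

By Theorem 2, $M$ is parabolic. Now (1) gives $\int_KV\le\operatorname{cap}(K)=0$ for every compact $K$. Hence $V\equiv0$. ∎

## 3. The second variation

**Lemma 3.** *Let $u>0$ and $V=-\Delta u/u$ satisfy (2). Let $N$ and $h$ be as in (F3), and let $v$ be any smooth positive function on $N$. Put*

$$
P=-\frac{\Delta v}{v}+\frac12h^2-|\nabla h| .
$$

*Let $\Omega$ be given by (F3) for the weight $e^f=uv$. Then every component $S$ of $\partial\Omega$ satisfies*

$$
\text{(i)}\quad\int_S e^{-f}P\le0,\qquad\qquad\text{(ii)}\quad\int_S\Big(\frac32+P\Big)\le4\pi .
$$

*Proof.* Since $f=\log u+\log v$,

$$
-\Delta f=V-\frac{\Delta v}v+|\nabla\log u|^2+|\nabla\log v|^2\ \ge\ V-\frac{\Delta v}v+\frac12|\nabla f|^2. \tag{3}
$$

Let $n$ be the unit normal of $S$ pointing out of $\Omega$. Let $B$ be the second fundamental form of $S$, let $H=\operatorname{div}_Sn$, and write $f_n,h_n$ for normal derivatives.

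For a variation of $S$ with normal speed $\psi$, the first variation of $\mathcal A$ is $\int_Se^f(H+f_n-h)\psi$. Thus $H+f_n=h$, and squaring gives

$$
Hf_n=\tfrac12\big(h^2-H^2-f_n^2\big). \tag{4}
$$

Under the same variation, the derivative of $H+f_n-h$ is

$$
-\Delta_S\psi-\langle\nabla_Sf,\nabla_S\psi\rangle-\big(|B|^2+\operatorname{Ric}(n,n)-\nabla^2f(n,n)+h_n\big)\psi .
$$

So stability says that

$$
\int_Se^f\big(|B|^2+\operatorname{Ric}(n,n)-\nabla^2f(n,n)+h_n\big)\psi^2\le\int_Se^f|\nabla_S\psi|^2 .
$$

Substitute $\nabla^2f(n,n)=\Delta f-\Delta_Sf-Hf_n$, and integrate the term containing $\Delta_Sf$ by parts. This gives

$$
\int_Se^f\big(|B|^2+\operatorname{Ric}(n,n)-\Delta f+Hf_n+h_n\big)\psi^2\le\int_Se^f|\nabla_S\psi+\psi\nabla_Sf|^2 .
$$

Using (3), (4), $h_n\ge-|\nabla h|$ and $|\nabla f|^2-f_n^2=|\nabla_Sf|^2$, we obtain

$$
\int_Se^f\Big(T+P+\frac12|\nabla_Sf|^2\Big)\psi^2\le\int_Se^f|\nabla_S\psi+\psi\nabla_Sf|^2, \tag{5}
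$$

where

$$T=|B|^2-\tfrac12H^2+\operatorname{Ric}(n,n)+V.$$

(i) We have $T\ge0$, because $|B|^2\ge\frac12H^2$ and $\operatorname{Ric}\ge-V$. Take $\psi=e^{-f}$. The right side of (5) vanishes, and (i) follows.

(ii) Let $\kappa$ be the Gauss curvature of $S$. The Gauss equation $2\kappa=R-2\operatorname{Ric}(n,n)+H^2-|B|^2$ gives

$$
T=\tfrac12R+V+\tfrac12|B|^2-\kappa\ge\tfrac32-\kappa .
$$

Take $\psi=e^{-f/2}$. The right side of (5) becomes $\frac14\int_S|\nabla_Sf|^2$ and is absorbed by the left side. Since $S$ is closed and connected,

$$
\int_S\Big(\frac32+P\Big)\le\int_S\kappa=2\pi\chi(S)\le4\pi .\qquad ∎
$$

## 4. Proof of Theorem 2

Suppose that $M$ is not parabolic. In particular, it is noncompact.

### Step 1. $M$ has one end

Otherwise there is a compact set $C$ whose complement has at least two unbounded components. Consider the function equal to $\frac12d(\cdot,C)$ on one of them and to $-\frac12d(\cdot,C)$ elsewhere. Smoothing it gives a proper surjective function $\rho:M\to\mathbb R$ with $|\nabla\rho|\le1$.

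By (F2) there are a smooth $v>0$ and a constant $\delta>0$ such that

$$
-\Delta v/v\ge0\ \text{ on }M,\qquad -\Delta v/v\ge\delta\ \text{ on the compact set }\{|\rho|\le1\}.
$$

Fix a smooth $\eta:\mathbb R\to[-1,1]$ that vanishes near $0$ and equals $\operatorname{sign}t$ for $|t|\ge1$. By Sard's theorem there are arbitrarily large $\ell$ for which $\pm\ell$ are regular values of $\rho$. In the interior of $N=\{|\rho|\le\ell\}$, set

$$
h=-\frac{4\,\eta(\rho)}{\ell-|\rho|}.
$$

Where $|\rho|\ge1$, we have $|\nabla h|\le\frac14h^2<\frac12h^2$. Where $|\rho|\le1$, we have $|\nabla h|=O(1/\ell)$, so $|\nabla h|<\delta$ for large $\ell$. Thus $P>0$ throughout the interior of $N$. This contradicts Lemma 3(i).

### Step 2. Every compact set $K$ has a cutoff function of energy at most $4\pi$

Enlarging $K$, we may assume that it is a connected compact domain with smooth boundary. Now let $\rho$ be a smoothing of half the distance to a point, so that $\rho$ is proper, bounded below, and satisfies $|\nabla\rho|\le1$. Choose $a>\max_K\rho$ such that $a$ and $b=a+2\pi$ are regular values.

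Choose a bounded connected open set $D\supset\{\rho\le b\}$ with smooth boundary, and add to it the bounded components of its complement. By Step 1, $M\setminus D$ is then connected.

Let $\varphi$ be the Lipschitz function with

$$
\varphi=1\ \text{ on }K,\qquad\Delta\varphi=0\ \text{ in }D\setminus K,\qquad\varphi=0\ \text{ on }M\setminus D .
$$

By the strong maximum principle, $0<\varphi\le1$ in $D$. Apply Lemma 3 on the band $N=\{a\le\rho\le b\}\subset D\setminus K$, with

$$
v=\sqrt\varphi,\qquad h=\cot\frac{\rho-a}2 .
$$

For these choices,

$$
-\frac{\Delta v}v=\frac{|\nabla\varphi|^2}{4\varphi^2}\ge\frac14|\nabla\varphi|^2,\qquad|\nabla h|\le\frac12(1+h^2).
$$

Therefore $\frac32+P\ge1+\frac14|\nabla\varphi|^2\ge|\nabla\varphi|$, and Lemma 3(ii) gives

$$
\int_S|\nabla\varphi|\le4\pi\qquad\text{for every component }S\text{ of }\partial\Omega. \tag{6}
$$

Take a path from $K$ to $M\setminus D$ transverse to $\partial\Omega$. It crosses $\partial\Omega$ an odd number of times, so it crosses some component $S$ an odd number of times. Since $M$ is simply connected, $S$ divides $M$ into two sides. The sets $K$ and $M\setminus D$ are connected and disjoint from $S$, so they lie on opposite sides. Thus $S=\partial U$ for an open set $U$ with $K\subset U\subset\overline U\subset D$.

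Apply the divergence theorem to $\varphi\nabla\varphi$ on $D\setminus K$, and then to $\nabla\varphi$ on $U\setminus K$. With normals pointing out of $K$ and $U$, and using (6), we get

$$
\int_M|\nabla\varphi|^2=-\int_{\partial K}\partial_n\varphi=-\int_S\partial_n\varphi\le4\pi .
$$

### Step 3. Averaging

Let $K_1$ be any compact set. Inductively, Step 2 gives a compactly supported Lipschitz function $\varphi_j$, equal to $1$ on $K_j$, with energy at most $4\pi$. Put $K_{j+1}=\operatorname{supp}\varphi_j\supset K_j$.

The gradient of $\varphi_j$ vanishes almost everywhere outside $K_{j+1}\setminus K_j$, and these sets are pairwise disjoint. Hence, for every $m$,

$$
\operatorname{cap}(K_1)\le\int_M\Big|\nabla\,\frac{\varphi_1+\dots+\varphi_m}{m}\Big|^2=\frac1{m^2}\sum_{j=1}^m\int_M|\nabla\varphi_j|^2\le\frac{4\pi}m .
$$

So $\operatorname{cap}(K_1)=0$, and $M$ is parabolic. This contradiction proves Theorem 2, and with it Theorem 1. ∎

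**Remark.** The Gauss equation in Section 2 gives $\operatorname{Ric}(e,e)+V\ge\operatorname{biRic}_X(\nu,e)$ for every unit tangent vector $e$, where

$$
\operatorname{biRic}_X(\nu,e)=\operatorname{Ric}_X(\nu,\nu)+\operatorname{Ric}_X(e,e)-\sec_X(\nu,e).
$$

The same proof therefore gives the conclusion of Theorem 1 assuming only that $\operatorname{Ric}_X(\nu,\nu)\ge0$, $\operatorname{biRic}_X(\nu,\cdot)\ge0$ and $R_X\ge R_0>0$ along $M$.

## References

Result numbers for papers listed with an arXiv identifier refer to the arXiv version.

[APX] G. Antonelli, M. Pozzetta, K. Xu, *A sharp spectral splitting theorem*, arXiv:2412.12707.

[AX] G. Antonelli, K. Xu, *New spectral Bishop–Gromov and Bonnet–Myers theorems and applications to isoperimetry*, arXiv:2405.08918.

[CMMR] G. Catino, L. Mari, P. Mastrolia, A. Roncoroni, *Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces*, preprint, 2024.

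[CL1] O. Chodosh, C. Li, *Generalized soap bubbles and the topology of manifolds with positive scalar curvature*, Ann. of Math. 199 (2024); arXiv:2008.11888.

[CL2] O. Chodosh, C. Li, *Stable minimal hypersurfaces in $\mathbf R^4$*, Acta Math. 233 (2024); arXiv:2108.11462.

[CLS] O. Chodosh, C. Li, D. Stryker, *Complete stable minimal hypersurfaces in positively curved 4-manifolds*, J. Eur. Math. Soc. 28 (2026), 1457–1487; arXiv:2202.07708.

[FS] D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature*, Comm. Pure Appl. Math. 33 (1980), 199–211.

[Gri] A. Grigor'yan, *Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds*, Bull. Amer. Math. Soc. 36 (1999), 135–249.

[Gro] M. Gromov, *Four lectures on scalar curvature*, arXiv:1908.10612.

[HW] H. Hong, G. Wang, *Stable minimal hypersurfaces in positively curved 4-manifolds*, arXiv:2608.22261.

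[MW] O. Munteanu, J. Wang, *Bottom spectrum and parabolicity of 3-manifolds with scalar curvature lower bound*, arXiv:2607.06508.

[SY] R. Schoen, S.-T. Yau, *Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature*, Ann. of Math. 110 (1979), 127–142.

[Z] J. Zhu, *Width estimate and doubly warped product*, Trans. Amer. Math. Soc. 374 (2021), 1497–1511.
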